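\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sd}{\mathsf d}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}

\title{Multistage Successive Refinement of Abstract Sources without Regularity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostina and Tuncel gave a parametric representation of the two-stage successive refinement region of an abstract source, assuming that optimal test channels exist. We prove the representation for any finite number of stages, assuming only that the distortion measures, which may be infinite, are measurable. It describes the entire closed region. The maximum is attained exactly at the points with a nonvertical supporting hyperplane, by measurable functions that satisfy the dual constraints at every reproduction letter. Examples show that these qualifications are necessary. The resulting tilted information is unique for given multipliers, describes all nearly optimal test channels, and yields a nonasymptotic converse. We also obtain parametric representations for infinitely many stages and for problems with side information, including the Wyner--Ziv and Kaspi problems.

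Our proofs construct the dual solution directly, one stage at a time or by compactness, with no reference to an optimal test channel.
\end{abstract}

\section{Introduction}

Let $X$ be a source taking values in an abstract alphabet $\cX$, and let $\sd_k$ be a distortion measure on $\cX\times\cY_k$. The boundary of the rate-distortion region of two-stage successive refinement \cite{rimoldi,effros} is the function
\begin{equation}
R_2(d_1,d_2,R_1)\triangleq\inf\left\{I(X;Y_1,Y_2)\colon \E[\sd_1(X,Y_1)]\le d_1,\ \E[\sd_2(X,Y_2)]\le d_2,\ I(X;Y_1)\le R_1\right\}. \label{eq:R2}
\end{equation}
Kostina and Tuncel converted this minimization into a maximization.

\begin{thm}[Two-stage parametric representation \cite{KT}]\label{thm:KT}
Suppose that
\begin{enumerate}
\item[(A)] $\sd_1$ and $\sd_2$ are finite-valued;
\item[(B)] the infimum in \eqref{eq:R2} is attained;
\item[(C)] at the given point, $R_2$ is finite, has a gradient, and decreases strictly when all its arguments increase.
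\end{enumerate}
Then
\begin{equation}
R_2(d_1,d_2,R_1)=\max\left\{(1+\nu_1)\E\left[\log\frac1{\beta_1(X)}\right]-\lambda_1d_1-\lambda_2d_2-\nu_1R_1\right\},
\end{equation}
where $\lambda_1,\lambda_2,\nu_1,\beta_1(x),\beta_2(x|y_1)$ are nonnegative and satisfy, for all $y_1,y_2$,
\begin{equation}
\E\left[\frac{e^{-\frac{\lambda_1}{1+\nu_1}\sd_1(X,y_1)}\beta_2(X|y_1)^{\frac1{1+\nu_1}}}{\beta_1(X)}\right]\le1,\qquad
\E\left[\frac{e^{-\frac{\lambda_1}{1+\nu_1}\sd_1(X,y_1)-\lambda_2\sd_2(X,y_2)}}{\beta_1(X)\beta_2(X|y_1)^{\frac{\nu_1}{1+\nu_1}}}\right]\le1. \label{eq:KTcon}
\end{equation}
\end{thm}

They also characterized the optimal test channels in terms of $\beta_1$ and $\beta_2$. Assumption (B) is central to their proof, since $\beta_1$ and $\beta_2$ are obtained by averaging over the optimal output distribution. It can fail, for example for a Gaussian source reproduced by rational numbers under squared error. See \cite{zou} for recent existence results and counterexamples in the single-stage case.

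For one stage, Csisz\'ar \cite{csiszar} proved the parametric representation without (B). For any number of stages and finite alphabets, optimality conditions are due to Tuncel and Rose \cite{TR}, who observed that the difficulty lies in the letters that the optimal channel never uses. Kostina and Tuncel asked whether their approach extends to the Wyner--Ziv, Kaspi and multiple descriptions problems. Zhou and Motani \cite{ZM} derived parametric representations for the Kaspi and Fu--Yeung problems, again starting from optimal test channels. The dual of the finite alphabet Wyner--Ziv problem is given in \cite{SBP}.

Our main result, Theorem~\ref{thm:main}, removes (A)--(C) and allows any finite number of stages. It determines when the maximum is attained, retains the necessary and sufficient optimality conditions, and adds a quantitative version of them that remains meaningful when no optimal channel exists. Theorem~\ref{thm:side} extends the representation to side information, which answers the question of \cite{KT} for the Wyner--Ziv and Kaspi problems without (B). Theorem~\ref{thm:cont} covers countably many stages and a continuum of stages.

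We construct $\beta_1$ by minimizing a logarithmic functional over a closed convex set of mixtures, as in \cite{csiszar} and in the theory of reverse information projections \cite{LRR}. Each later $\beta_k$ maximizes a power functional, which for two stages already appears in \cite{TR,KT}. Related extremal problems arise in utility maximization \cite{KS} and in R\'enyi projections \cite{KumarSason}. Here they must be solved for every history of reproduction letters, and measurably in that history. With side information we use a minimax argument instead, similar in spirit to the factorization theorems of \cite{CHV}.

Section~\ref{sec:main} states the main result, Section~\ref{sec:converse} derives a converse bound, and Section~\ref{sec:ext} states the extensions. The remaining proofs are in Sections~\ref{sec:proof} and~\ref{sec:proofext}.

All alphabets are arbitrary nonempty measurable spaces, logarithms are natural, and $y^k=(y_1,\ldots,y_k)$. We put $0^0=1$, $0^{-a}=\infty$ for $a>0$, and $0\cdot\infty=0$, with one exception: $\lambda_k\sd_k(x,y)=\infty$ whenever $\sd_k(x,y)=\infty$, even if $\lambda_k=0$. Thus a forbidden reproduction stays forbidden.

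\section{Characterization of the rate-distortion function}\label{sec:main}

Fix $P_X$ and jointly measurable distortion measures $\sd_k\colon\cX\times\cY_k\to[0,\infty]$, $k=1,\ldots,L$. For $z=(d_1,\ldots,d_L,R_1,\ldots,R_{L-1})\in\mathbb R^{2L-1}$, let
\begin{equation}
R_L(z)\triangleq\inf\left\{I(X;Y^L)\colon \E[\sd_k(X,Y_k)]\le d_k\ (k\le L),\ I(X;Y^k)\le R_k\ (k<L)\right\}, \label{eq:RL}
\end{equation}
where $\inf\emptyset=\infty$. This function is nonincreasing, and it is convex because mutual information is convex in the channel. The closure of the rate-distortion region is the epigraph of its lower semicontinuous hull,
\begin{equation}
\bar R_L(z)\triangleq\lim_{\epsilon\downarrow0}R_L(z+(\epsilon,\ldots,\epsilon)).
\end{equation}
The two functions can differ only on the boundary of $\{R_L<\infty\}$.

Call a channel $P=P_{Y^L|X}$ \emph{admissible} if $I(X;Y^L)$ and all $\E[\sd_k(X,Y_k)]$ are finite. Such a channel exists unless $R_L\equiv\infty$. For an admissible channel, $p_k(x|y^k)$ denotes the density of $P_{XY^k}$ with respect to $P_X\times P_{Y^k}$.

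Given multipliers $\mu=(\lambda_1,\ldots,\lambda_L,\nu_1,\ldots,\nu_{L-1})\ge0$, put $\nu_L=1$, $s_{L+1}=0$, $\cK=\{k\colon\nu_k>0\}$, and
\begin{equation}
s_k=\sum_{j=k}^L\nu_j,\qquad\theta_k=\frac{s_{k+1}}{s_k},\qquad e_k(x,y_k)=\exp\left(-\frac{\lambda_k\sd_k(x,y_k)}{s_k}\right),\qquad c(x,y^L)=\sum_{k=1}^L\lambda_k\sd_k(x,y_k).
\end{equation}
The Lagrangian and its infimum are
\begin{equation}
\Lambda(P)\triangleq\sum_{k=1}^L\nu_kI(X;Y^k)+\E[c(X,Y^L)],\qquad F(\mu)\triangleq\inf_{P\text{ admissible}}\Lambda(P).
\end{equation}

The dual variable $\beta$ consists of finite measurable functions $\beta_1(x)>0$, with $\E|\log\beta_1(X)|<\infty$, and $\beta_k(x|y^{k-1})\ge0$, $2\le k\le L$. With $\beta_{L+1}\equiv1$, define
\begin{align}
W_k(x|y^k)&\triangleq\frac1{\beta_1(x)}\prod_{j=1}^ke_j(x,y_j)\prod_{j=2}^k\beta_j(x|y^{j-1})^{\theta_{j-1}-1},\\
g_k(x|y^k)&\triangleq W_k(x|y^k)\,\beta_{k+1}(x|y^k)^{\theta_k},\qquad\Sigma_k(y^k)\triangleq\E[g_k(X|y^k)].
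\end{align}
We call $\beta$ \emph{feasible} for $\mu$ if
\begin{equation}
\Sigma_k(y^k)\le1\quad\text{for every }k\in\cK\text{ and every }y^k. \label{eq:feas}
\end{equation}
For $L=2$ this is \eqref{eq:KTcon}; if $\nu_1=0$, the first constraint there can always be met by $\beta_2=0$.

Wherever $c$ and $g_L$ are finite, every factor of $W_L=g_L$ is positive and therefore finite. Since $s_{k+1}(\theta_k-1)=-\nu_k\theta_k$, at such points
\begin{equation}
\sum_{k\in\cK}\nu_k\log g_k(x|y^k)=s_1\log\frac1{\beta_1(x)}-c(x,y^L). \label{eq:id}
\end{equation}

\begin{thm}[Parametric representation]\label{thm:main}
The following statements hold for every source and all measurable distortion measures.

(i) For every $z\in\mathbb R^{2L-1}$,
\begin{equation}
\bar R_L(z)=\sup_{\mu\ge0,\ \beta\text{ feasible}}\left\{s_1\E\left[\log\frac1{\beta_1(X)}\right]-\mu\cdot z\right\}. \label{eq:main}
\end{equation}

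(ii) Unless $R_L\equiv\infty$, for every $\mu\ge0$,
\begin{equation}
F(\mu)=\max_{\beta\text{ feasible}}s_1\E\left[\log\frac1{\beta_1(X)}\right]. \label{eq:Fmax}
\end{equation}
The maximizing $\beta_1$ is unique $P_X$-a.e. There is a maximizer $\beta^\star$ with values in $[0,1]$ such that, for every $y^L$,
\begin{equation}
\Sigma_l(y^l)\le\Sigma_k(y^k)\le1,\qquad k<l,\quad k,l\in\cK. \label{eq:chain}
\end{equation}
If $\bar R_L(z)<\infty$, the supremum in \eqref{eq:main} is attained with multipliers $\mu$ if and only if $-\mu$ is a subgradient of $\bar R_L$ at $z$. In particular, throughout the interior of $\{R_L<\infty\}$ it is a maximum and equals $R_L(z)$.

(iii) Let $R_L(z)<\infty$ and let $-\mu$ be any subgradient of $R_L$ at $z$. An admissible channel satisfying the constraints in \eqref{eq:RL} is optimal if and only if the constraints with positive multipliers hold with equality and
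\begin{equation}
p_k=g_k^\star\quad P_X\times P_{Y^k}\text{-a.e.},\qquad k\in\cK, \label{eq:opt}
\end{equation}
where $g_k^\star$ is formed from $\beta^\star$. If all $\nu_k$ are positive, every optimal channel satisfies, for $P_{XY^{k-1}}$-a.e. $(x,y^{k-1})$,
\begin{equation}
\beta_k^\star(x|y^{k-1})=\E\left[e_k(x,Y_k)\beta_{k+1}^\star(x|Y^k)^{\theta_k}\,\middle|\,Y^{k-1}=y^{k-1}\right], \label{eq:mix}
\end{equation}
the conditional expectation being taken under $P_X\times P_{Y^L}$.

(iv) For every $\mu\ge0$ and every admissible $P$, with $\Delta=\Lambda(P)-F(\mu)$,
\begin{equation}
\E\left|\sum_{k\in\cK}\nu_k\log p_k(X|Y^k)+c(X,Y^L)-s_1\log\frac1{\beta_1^\star(X)}\right|\le\Delta+\sqrt{8s_1\Delta}. \label{eq:stab}
\end{equation}
\end{thm}

The tilted information of \cite{KT}, $s_1\log\frac1{\beta_1^\star(x)}-\mu\cdot z$, is therefore defined whether or not an optimal channel exists. By \eqref{eq:stab}, it can be recovered as an $L^1$ limit from any minimizing sequence of channels.

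Three examples show that the form of Theorem~\ref{thm:main} cannot be strengthened, even under (A) and (B).

\begin{example}[The closure is needed]
Let $L=1$ and let $X$ be a fair bit. Take the letters $0,1$ with Hamming distortion, and for each $n\ge1$ add a letter with constant distortion $1/n$. The rate-distortion function is $\log2$ at $d=0$ and vanishes for $d>0$. It is not lower semicontinuous, so it is not a supremum of affine functions.
\end{example}

\begin{example}[The supremum need not be attained]
Let $X=(X',X'')$ be two independent fair bits, and let $\cY_1=\cY_2=\{0,1\}$. Take $\sd_1=1\{x'=x''\ne y_1\}$, $\sd_2=1\{x'\ne y_2\}$, $d_1=1/8$ and $d_2=0$. The alphabets are finite, so $\bar R_2=R_2$. By convexity we may restrict attention to channels invariant under flipping all bits. Put $u=\PP[Y_1\ne X'|X'=X'']\le1/4$ and $v=\PP[Y_1\ne X'|X'\ne X'']$. With $h_{\rm b}$ the binary entropy,
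\begin{equation}
I(X;Y_1)=\log2-\frac{h_{\rm b}(u)+h_{\rm b}(v)}2,\qquad I(X;Y_1,Y_2)=I(X;Y_1)+h_{\rm b}\left(\frac{u+v}2\right).
\end{equation}
The smallest feasible $R_1$ forces $(u,v)=(1/4,1/2)$. Decreasing $v$ by $t$ raises the first rate by $O(t^2)$ and lowers the second by $\frac t2\log\frac53+O(t^2)$. Hence the slope in $R_1$ is infinite at this point, and no multipliers attain \eqref{eq:main}.
\end{example}

\begin{example}[Formula \eqref{eq:mix} can fail at unused letters]
Let $X$ be a fair bit, $L=2$ and $\lambda_1=\lambda_2=\nu_1=1$. Writing functions of $x$ as pairs, define bounded distortion measures by
\begin{equation}
e_1(\cdot,0)=(1,1),\quad e_1(\cdot,1)=(\tfrac12,\tfrac1{20}),\quad e_2(\cdot,0)=(\tfrac12,\tfrac12),\quad e_2(\cdot,n)=\tfrac n{n+1}(\tfrac34,\tfrac14),\ n\ge1.
\end{equation}
The choice $\beta_1\equiv2^{-1/2}$, $\beta_2\equiv1/2$ is feasible and has value $\log2$. So $Y_1=Y_2=0$ minimizes $\Lambda$, and $\beta_1^\star\equiv2^{-1/2}$. Suppose that $\beta_2(\cdot|1)$ is a mixture of the $e_2(\cdot,n)$ and that \eqref{eq:chain} holds. By concavity of the square root, it then maximizes $10\sqrt{b_0}+\sqrt{b_1}$ over all such mixtures $(b_0,b_1)$. These satisfy $b_0+b_1\le1$ and $b_0<3/4$, so the supremum, which is the value at $(3/4,1/4)$, is not attained. Thus, at unused letters, the averages prescribed in \cite[Sec.~V]{KT} must in general be replaced by limits of averages, as they are in our construction.
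\end{example}

\section{Nonasymptotic converse bound}\label{sec:converse}

In a code with cumulative sizes $M_1,\ldots,M_L$, the reproductions $Y^k$ depend on $X$ only through an index with $M_k$ values. The encoders and decoders may be randomized. Let $\epsilon$ be the probability that $\sd_k(X,Y_k)>d_k$ for some $k$. The next bound follows the method of \cite{KV,KT}.

\begin{thm}\label{thm:converse}
For every code, every $\mu\ge0$, every feasible $\beta$ and every $\gamma>0$,
\begin{equation}
\epsilon\ge\PP\left[s_1\log\frac1{\beta_1(X)}-\sum_{k=1}^L\lambda_kd_k\ge\sum_{k=1}^L\nu_k\log M_k+s_1\gamma\right]-e^{-\gamma}. \label{eq:conv}
\end{equation}
\end{thm}

\begin{proof}
Let $Q_k$ be the distribution of $Y^k$ when the index is equiprobable. Then $P_{XY^k}\le M_k\,P_X\times Q_k$, so $\E[g_k(X|Y^k)]\le M_k$ for $k\in\cK$. Consequently
\[
Z=\sum_{k\in\cK}\frac{\nu_k}{s_1}\frac{g_k(X|Y^k)}{M_k}
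\]
has mean at most $1$. If all distortion levels are met and the event in \eqref{eq:conv} occurs, then \eqref{eq:id} and concavity of the logarithm give $Z\ge e^\gamma$. Markov's inequality completes the proof.
\end{proof}

For $L=2$ and $s_1\gamma=\nu_1\gamma_1+\gamma_2$, this replaces the term $e^{-\gamma_1}+e^{-\gamma_2}$ in the tilted information bound of \cite{KT} by the smaller $e^{-\gamma}$. Products of feasible functions are feasible for i.i.d. copies of $X$ with additive distortions. Hence \eqref{eq:main}, \eqref{eq:conv} and the law of large numbers give a strong converse for every memoryless source: if the per-letter distortion levels and the first $L-1$ rates are given by $z$, then $\epsilon\to1$ at any fixed total rate below $\bar R_L(z)$.

\section{Side information and infinitely many stages}\label{sec:ext}

\subsection{Side information}

Let $(A_j,B_j)$ be finitely many pairs of random variables, on arbitrary alphabets, jointly distributed with $X$. Assign to each pair a stage $k(j)\le L$ and a weight $w_j>0$. The channel observes only $X$. For $\lambda_1,\ldots,\lambda_L\ge0$, put
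\begin{equation}
F_{\rm si}\triangleq\inf_{P\text{ admissible}}\left\{\sum_jw_jI(A_j;Y^{k(j)}|B_j)+\E[c(X,Y^L)]\right\}. \label{eq:Fsi}
\end{equation}

\begin{thm}[Parametric representation with side information]\label{thm:side}
If an admissible channel exists, then $F_{\rm si}=\max\E[\phi(X)]$. The maximum is over $\phi\in L^1(P_X)$ and jointly measurable $h_j(a,b|y^{k(j)})\ge0$ such that, for every $y^L$, almost surely,
\begin{align}
&\E[h_j(A_j,B_j|y^{k(j)})\,|\,B_j]\le1, \label{eq:h1}\\
&\phi(X)\le c(X,y^L)+\sum_jw_j\E[\log h_j(A_j,B_j|y^{k(j)})\,|\,X]\quad\text{on }\{c(X,y^L)<\infty\}. \label{eq:h2}
\end{align}
The infimum in \eqref{eq:Fsi} is approached by channels with countably many outputs.
\end{thm}

The terms of \eqref{eq:Fsi} are convex in the channel. Thus the theorem gives all the supporting hyperplanes of any closed region whose rate bounds are nonnegative combinations of these terms.

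One such region is that of successive refinement with degraded decoder side information $X-S_L-\cdots-S_1$ \cite{SM,TD}. Its cumulative rates, for auxiliary variables $U^L$ generated from $X$, are
\begin{equation}
\sum_{m\le k}I(X;U_m|U^{m-1},S_m)=I(X;U^k|S_k)+\sum_{m<k}I(S_{m+1};U^m|S_m). \label{eq:TD}
\end{equation}
We take $I(X;U^L)<\infty$, which is automatic at finite rates if $I(X;S_L)<\infty$, and suppose that the $\sigma$-algebra of $\cX$ is countably generated. As in \cite{DYW}, let $\cY_k$ consist of all measurable decoding maps $s\mapsto y(s)$. If $\delta_k$ is the original distortion measure, put $\sd_k(x,y)=\E[\delta_k(X,y(S_k))|X=x]$. Give $\cY_k$ the $\sigma$-algebra generated by $y\mapsto e^{-\sd_k(\cdot,y)}\in L^2(P_X)$, so that $\sd_k$ has a jointly measurable version. For decoders $f_k(U_k,S_k)$, replacing $U_k$ by $Y_k=f_k(U_k,\cdot)$ preserves the distortions and increases no term on the right of \eqref{eq:TD}. Conversely, countably-valued $Y^L$ are valid auxiliary variables. So Theorem~\ref{thm:side} applies.

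This includes the Heegard--Berger function with degraded side information \cite{HB} and the Wyner--Ziv function \cite{WZ}. For the latter, at every $d$ in the interior of its domain,
\begin{equation}
R_{\rm WZ}(d)=\max\left\{\E[\phi(X)]-\lambda d\right\},
\end{equation}
where $\lambda\ge0$ and, for every decoding map $y$,
\begin{equation}
\E[h(X,S|y)|S]\le1,\qquad\phi(X)\le\lambda\sd(X,y)+\E[\log h(X,S|y)|X]\ \text{ on }\{\sd(X,y)<\infty\}.
\end{equation}
In the Kaspi problem \cite{kaspi}, $S$ is part of the encoder's observation $X$, and the rate $I(S;Y_1)+I(X;Y_1,Y_2|S)$ already has the form \eqref{eq:Fsi}. Up to constants, so do the rate bounds of the Fu--Yeung multiple descriptions problem; see \cite[Sec.~II]{ZM}.

\subsection{Infinitely many stages}

Let the stages form a Borel set $T\subseteq\mathbb R$, and let the multipliers be finite measures $\nu$ and $\lambda$ on $T$. Let $\sd_t(x,y)\in[0,\infty]$ be measurable on $T\times\cX\times\cY$. A \emph{path} is a measurable map $y\colon T\to\cY$. Write $y^t$ for its restriction to the stages up to and including $t$, and $c(x,y)=\int\sd_t(x,y_t)\lambda(dt)$. A jointly measurable process $Y=(Y_t)$, defined on a common probability space with $X$, is admissible if $I(X;Y)$ and $\E[c(X,Y)]$ are finite.

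\begin{thm}[Parametric representation for infinitely many stages]\label{thm:cont}
If an admissible process exists, then
\begin{equation}
\inf_{Y\text{ admissible}}\left\{\int I(X;Y^t)\,\nu(dt)+\E[c(X,Y)]\right\}=\max\E[\phi(X)]. \label{eq:cont}
\end{equation}
The maximum is over those $\phi\in L^1(P_X)$ for which each path $y$ can be assigned a function $g_t(x|y)\ge0$, measurable in $(x,t)$, so that
\begin{enumerate}
\item[(a)] $\E[g_t(X|y)]\le1$ for $\nu$-a.e. $t$;
\item[(b)] for any two paths $y,\tilde y$, $g_t(x|y)=g_t(x|\tilde y)$ for $P_X\times\nu$-a.e. $(x,t)$ with $y^t=\tilde y^t$;
\item[(c)] $\phi(X)\le c(X,y)+\int\log g_t(X|y)\,\nu(dt)$ a.s. on $\{c(X,y)<\infty\}$.
\end{enumerate}
\end{thm}

Here measurability of $g$ in the path is neither required nor asserted.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first bound the Lagrangian from below by any feasible $\beta$. We then construct feasible functions from a set of mixtures, and finally construct channels that match their value. Fix $\mu\ge0$.

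\begin{lemma}\label{lem:weak}
For feasible $\beta$ and admissible $P$,
\begin{equation}
\Lambda(P)-s_1\E\left[\log\frac1{\beta_1(X)}\right]=\sum_{k\in\cK}\nu_k\Delta_k,\qquad\Delta_k\triangleq\E\left[\log\frac{p_k(X|Y^k)}{g_k(X|Y^k)}\right]\ge0. \label{eq:gap}
\end{equation}
Moreover, $\Delta_k=0$ if and only if $p_k=g_k$ holds $P_X\times P_{Y^k}$-a.e., and $\E|\log(p_k/g_k)|\le\Delta_k+\sqrt{8\Delta_k}$.
\end{lemma}

\begin{proof}
By \eqref{eq:feas}, the ratio $r=g_k/p_k$ has mean at most $1$ under $P_{XY^k}$. In particular $g_L<\infty$ a.s., so \eqref{eq:id} holds a.s. Also
\[
\Delta_k\ge\E[r-1-\log r]\ge\tfrac12\E[(\log^+r)^2].
\]
Taking expectations in \eqref{eq:id} gives \eqref{eq:gap}. The first inequality shows that $\Delta_k=0$ exactly when $r=1$ a.s. In that case \eqref{eq:feas} also forces $g_k=0$ a.e. on $\{p_k=0\}$. The last claim follows from $\E|\log r|=\Delta_k+2\E[\log^+r]$.
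\end{proof}

Put $\cB_{L+1}=\{1\}$. For $k=L,\ldots,1$, let $\cB_k$ be the set of all countable mixtures
\begin{equation}
b(x)=\sum_iq_i\,e_k(x,y_{k,i})\,b_i(x)^{\theta_k},\qquad q_i\ge0,\quad\sum_iq_i=1,\quad y_{k,i}\in\cY_k,\quad b_i\in\cB_{k+1}. \label{eq:B}
\end{equation}
Letters may repeat. Each $\cB_k$ consists of $[0,1]$-valued functions and is closed under countable convex combinations. It is separable in $L^2(P_X)$: a jointly measurable function is measurable for the $\sigma$-algebra generated by countably many rectangles, so all the $\sd_k(\cdot,y)$ are measurable for one countably generated $\sigma$-algebra on $\cX$.

\begin{lemma}\label{lem:select}
Let $\cB$ be a nonempty convex set of measurable functions $\cX\to[0,1]$, separable in $L^2(P_X)$, and let $0<\theta<1$. Let $\mathcal U$ be a measurable space, and let $W\colon\cX\times\mathcal U\to[0,\infty]$ be measurable, with
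\[
M(u)\triangleq\sup_{b\in\cB}\E[W(X,u)b(X)^\theta]<\infty\quad\text{for all }u.
\]
Then there is a jointly measurable $\beta(x|u)\in[0,1]$ such that, for every $u$ and every $b\in\cB$,
\begin{equation}
\E[W(X,u)\beta(X|u)^{\theta-1}b(X)]\le\E[W(X,u)\beta(X|u)^\theta]=M(u). \label{eq:select}
\end{equation}
\end{lemma}

\begin{proof}
By Fatou's lemma the supremum may be taken over a fixed dense sequence in $\cB$, so $M$ is measurable. Let $b_n(\cdot|u)$ be the first member of that sequence with $\E[Wb^\theta]\ge M(u)-4^{-n}$. Then $\beta=\limsup_nb_n$ is jointly measurable.

Fix $u$. Every $b\in\cB$, and hence $\beta$, vanishes a.e. on $\{W=\infty\}$, so this set contributes nothing below. For numbers $a\ge a'\ge0$,
\begin{equation}
\left(\frac{a+a'}2\right)^\theta-\frac{a^\theta+a'^\theta}2\ge\frac{\theta(1-\theta)}8\left(a^{\theta/2}-a'^{\theta/2}\right)^2. \label{eq:conc}
\end{equation}
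Indeed, for $a>0$ the second derivative of $t^\theta$ on $(0,a]$ is at most $-\theta(1-\theta)a^{\theta-2}$, and $a^{\theta/2}-a'^{\theta/2}\le a^{\theta/2-1}(a-a')$. Since $(b_n+b_{n+1})/2\in\cB$, \eqref{eq:conc} gives
\[
\E\left[W\big(b_n^{\theta/2}-b_{n+1}^{\theta/2}\big)^2\right]\le\frac{8\cdot4^{-n}}{\theta(1-\theta)}.
\]
Thus $\sqrt W\,b_n^{\theta/2}$ converges a.e. and in $L^2$. It follows that $b_n\to\beta$ a.e. on $\{W>0\}$ and that $\E[W\beta^\theta]=M(u)$.

For $b\in\cB$ and $0<t\le1$, convexity of $\cB$ and Fatou's lemma now give
\[
\E\left[W\,\frac{((1-t)\beta+tb)^\theta-\beta^\theta}t\right]\le0.
\]
The integrand is integrable at $t=1$, and as $t\downarrow0$ it increases to $\theta W(\beta^{\theta-1}b-\beta^\theta)$. Monotone convergence yields \eqref{eq:select}.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $\beta_1>0$, $\E|\log\beta_1|<\infty$, and $\E[b/\beta_1]\le1$ for all $b\in\cB_1$. Then there are $\beta_2,\ldots,\beta_L$ with values in $[0,1]$ such that $\beta$ is feasible and \eqref{eq:chain} holds.
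\end{lemma}

\begin{proof}
Put $\widetilde W_1=1/\beta_1$ and $\widetilde W_{k+1}=W_k\beta_{k+1}^{\theta_k-1}$, so that $W_k=\widetilde W_ke_k$. Put $\sigma_0=1$, and let $\sigma_k=\Sigma_k$ for $k\in\cK$ and $\sigma_k=\sigma_{k-1}$ otherwise. We choose the functions successively so that
\begin{equation}
\E[\widetilde W_kb]\le\sigma_{k-1}\le1\quad\text{for all }b\in\cB_k\text{ and all }y^{k-1}. \label{eq:inv}
\end{equation}
This holds for $k=1$. If it holds for $k$, then by \eqref{eq:B},
\begin{equation}
\E[W_kb^{\theta_k}]\le\sigma_{k-1}\quad\text{for all }b\in\cB_{k+1}\text{ and all }y^k. \label{eq:inv2}
\end{equation}
For $k=L$, this says that $\Sigma_L\le\sigma_{L-1}$. If $\nu_k=0$, then $\theta_k=1$, and with $\beta_{k+1}=1$ it is \eqref{eq:inv} for $k+1$. In the remaining case $0<\theta_k<1$, and we obtain $\beta_{k+1}$ from Lemma~\ref{lem:select} with $u=y^k$, $W=W_k$ and $\cB=\cB_{k+1}$. By \eqref{eq:select} and \eqref{eq:inv2}, $\E[\widetilde W_{k+1}b]\le\Sigma_k\le\sigma_{k-1}$ for all $b\in\cB_{k+1}$.
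\end{proof}

Let $\bar\cB_1$ be the $L^2$ closure of $\cB_1$, a weakly compact convex set. For $\delta\ge0$, the functional $b\mapsto\E[\log\frac1{b+\delta}]$ is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous and has a minimizer $b_\delta$ in $\bar\cB_1$. Define
\begin{equation}
G(\mu)\triangleq s_1\min_{b\in\bar\cB_1}\E\left[\log\frac1{b(X)}\right]\in[0,\infty].
\end{equation}

\begin{lemma}\label{lem:dual}
The supremum of $s_1\E[\log\frac1{\beta_1}]$ over feasible $\beta$ is at least $G(\mu)$. If $G(\mu)<\infty$, the value $G(\mu)$ is attained by a feasible $[0,1]$-valued $\beta$ satisfying \eqref{eq:chain}.
\end{lemma}

\begin{proof}
Let $\delta>0$, or let $\delta=0$ if $G(\mu)<\infty$. For $b\in\cB_1$, put $v=(b+\delta)/(b_\delta+\delta)$. Optimality of $b_\delta$ gives $\E[t^{-1}\log(1-t+tv)]\le0$ for $0<t\le1/2$. The integrand is at least $-2\log2$ and increases to $v-1$ as $t\downarrow0$. Hence $\E[v]\le1$, and Lemma~\ref{lem:extend} applies to an everywhere positive version of $\beta_1=b_\delta+\delta$. Taking $\delta=0$ proves the lemma when $G(\mu)<\infty$.

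If $G(\mu)=\infty$, let $\bar b$ be a weak cluster point of $b_\delta$ as $\delta\downarrow0$. For each $\eta>0$, lower semicontinuity gives $\E[\log\frac1{\bar b+\eta}]\le\sup_{\delta>0}\E[\log\frac1{b_\delta+\delta}]$. Letting $\eta\downarrow0$ shows that this supremum is infinite.
\end{proof}

Lemmas~\ref{lem:weak} and~\ref{lem:dual} imply $G(\mu)\le F(\mu)$. We now prove the reverse inequality.

\begin{lemma}\label{lem:ach}
If all $\lambda_k$ are positive, or if an admissible channel exists, then $F(\mu)\le G(\mu)$.
\end{lemma}

\begin{proof}
We may assume $G(\mu)<\infty$. We first show that $\cB_1$ and $\bar\cB_1$ give the same infimum. Let $b\in\bar\cB_1$ have integrable logarithm, and let $0<\epsilon<1$. Choose $a_n\in\cB_1$, $n\ge0$, with $\PP[a_n<(1-\epsilon)b]\le\epsilon2^{-n}$. The first index $\tau(x)$ at which $a_n(x)\ge(1-\epsilon)b(x)$ has mean at most $2\epsilon$. The function $a=\sum_n(1-\epsilon)\epsilon^na_n$ lies in $\cB_1$ and is at least $(1-\epsilon)^2\epsilon^\tau b$. Therefore
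\[
\E\left[\log\frac1a\right]\le\E\left[\log\frac1b\right]+2\log\frac1{1-\epsilon}+2\epsilon\log\frac1\epsilon.
\]

Now take $b\in\cB_1$ with integrable logarithm. Unfolding \eqref{eq:B} gives a countable tree with nodes $i^k$, weights $q(i_k|i^{k-1})$, letters $y_k(i^k)$ and functions $b_{i^k}\in\cB_{k+1}$, with $b$ at the root. Generate indices by
\[
\PP[N_k=i_k|X=x,N^{k-1}=i^{k-1}]=q(i_k|i^{k-1})\frac{e_k(x,y_k(i^k))\,b_{i^k}(x)^{\theta_k}}{b_{i^{k-1}}(x)},
\]
whose denominators are a.s. positive, and put $Y_k=y_k(N^k)$. Let $\ell_0=0$ and $\ell_k=\log\frac{P_{N^k|X}(N^k|X)}{q(N^k)}$. Then
\[
s_k(\ell_k-\ell_{k-1})+\lambda_k\sd_k(X,Y_k)=s_{k+1}\log b_{N^k}(X)-s_k\log b_{N^{k-1}}(X).
\]
Summing over $k$ gives $\sum_k\nu_k\ell_k+c(X,Y^L)=s_1\log\frac1{b(X)}$. Since $\E[\ell_k]=D(P_{N^k|X}\|q|P_X)\ge I(X;N^k)$,
\begin{equation}
\Lambda(P)\le\sum_k\nu_kI(X;N^k)+\E[c(X,Y^L)]\le s_1\E\left[\log\frac1{b(X)}\right]. \label{eq:tree}
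\end{equation}
If all $\lambda_k$ are positive, this channel is admissible and we are done.

Otherwise, let $\mu_\eta$ be $\mu$ with every $\lambda_k$ increased by $\eta\in(0,1]$, and let $b^{(\eta)}$ be the function that the tree of $b$ defines under $\mu_\eta$. By our convention on infinite distortions, $b^{(\eta)}\uparrow b$ as $\eta\downarrow0$. Since an admissible channel exists, $G(\mu_1)\le F(\mu_1)<\infty$. So some tree has functions $a^{(\eta)}\ge a^{(1)}$ with $\log a^{(1)}$ integrable. By the case already proved,
\[
F(\mu)\le F(\mu_\eta)\le s_1\E\left[\log\frac1{(1-\epsilon)b^{(\eta)}+\epsilon a^{(\eta)}}\right].
\]
The integrand is dominated by $\log\frac1{\epsilon a^{(1)}}$. Letting $\eta\downarrow0$ and then $\epsilon\downarrow0$ gives $F(\mu)\le s_1\E[\log\frac1b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no channel is admissible, take all $\lambda_k>0$. Lemma~\ref{lem:ach} gives $G(\mu)=\infty$, and by Lemma~\ref{lem:dual} both sides of \eqref{eq:main} are infinite.

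Otherwise $F=G<\infty$, and Lemmas~\ref{lem:weak} and~\ref{lem:dual} give \eqref{eq:Fmax} and \eqref{eq:chain}. For any maximizer, $\Delta=\sum_{k\in\cK}\nu_k\Delta_k$, so \eqref{eq:stab} follows from \eqref{eq:id}, Lemma~\ref{lem:weak} and the Cauchy--Schwarz inequality. Applying \eqref{eq:stab} to two maximizers along a minimizing sequence of channels shows that their first components agree a.e.

By the definition of $R_L$, the quantity $\inf_z\{R_L(z)+\mu\cdot z\}$ equals $F(\mu)$ for $\mu\ge0$ and $-\infty$ for all other $\mu$. Conjugate duality for proper convex functions \cite[Secs.~12, 23]{rock} yields
\[
\bar R_L(z)=\sup_{\mu\ge0}\{F(\mu)-\mu\cdot z\}.
\]
The maximizers are exactly the negatives of the subgradients, and subgradients exist in the interior of the domain. This proves (i), (ii) and (iv).

In (iii), we have $R_L(z)=F(\mu)-\mu\cdot z$. If $z(P)\le z$ is the vector of distortions and rates of $P$, then
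\[
I(X;Y^L)-R_L(z)=\sum_{k\in\cK}\nu_k\Delta_k+\mu\cdot(z-z(P)).
\]
All terms on the right are nonnegative, and Lemma~\ref{lem:weak} gives the optimality condition. Finally, put $p_0=g_0^\star=1$. Under $P_X\times P_{Y^L}$ we have $\E[p_k|X,Y^{k-1}]=p_{k-1}$. On $\{0<g_{k-1}^\star<\infty\}$ we have $g_k^\star=g_{k-1}^\star e_k(\beta_{k+1}^\star)^{\theta_k}/\beta_k^\star$. Substituting \eqref{eq:opt} gives \eqref{eq:mix}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:side} and~\ref{thm:cont}}\label{sec:proofext}

We use two standard results.
\begin{itemize}
\item \emph{Minimax theorem} \cite{fan}. If a real function is concave and upper semicontinuous in $r$ on a compact convex set, and convex in $p$ on a convex set, then $\max_r$ and $\inf_p$ commute.
\item \emph{Selection theorem} \cite{KRN}. Let $S(u)$ be nonempty closed subsets of a Polish space, indexed by a measurable space. If $\{u\colon S(u)\cap O\ne\emptyset\}$ is measurable for every open $O$, then some measurable map takes its value in $S(u)$ for every $u$.
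\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:side}]
For $m=m(X)\ge0$ with $\E[m\log^+m]<\infty$, let $a=\E[m|A_j,B_j]$ and $b=\E[m|B_j]$. Then
\begin{equation}
\Psi_j(m)\triangleq\E\left[a\log\frac ab\right]=\max\left\{\E[m\log h]\colon h=h(A_j,B_j)\ge0,\ \E[h|B_j]\le1\right\}. \label{eq:Psi}
\end{equation}
Indeed, $\E[a\log(hb/a)]\le\E[hb]-\E[a]\le0$, with equality for $h=a/b$ (put $h=1$ where $b=0$). Here and below, positive parts are integrable because $m\log^+h\le m\log^+m+h$. Likewise, $\Psi_0(m)\triangleq\E[m\log(m/\E m)]$ is the maximum of $\E[m\log h]$ over all $h\ge0$ with $\E[h]\le1$. Thus these functionals are sublinear, and $0\le\Psi_j\le\Psi_0$.

For an admissible channel, computing $I(A_j,B_j;Y^k)-I(B_j;Y^k)$ from the densities gives
\[
I(A_j;Y^k|B_j)=\int\Psi_j(p_k(\cdot|y^k))\,dP_{Y^k}(y^k).
\]
Multiply \eqref{eq:h2} by $p_L(X|y^L)$, take expectations, integrate over $P_{Y^L}$ and use \eqref{eq:Psi}. This shows that $\E[\phi]\le F_{\rm si}$ whenever \eqref{eq:h1} and \eqref{eq:h2} hold. We construct a solution with equality in three steps.

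\emph{Step 1: the function $\phi$.} An \emph{array} $p=(p_y)$ is a family of nonnegative measurable functions of $X$, indexed by $y=y^L$, with countably many nonzero members and bounded sum. Call it admissible if
\[
\sum_y\Big(\Psi_0(p_y)+\sum_k\E[p_y\sd_k(X,y_k)]\Big)<\infty.
\]
Admissible arrays form a convex cone. The construction leading to \eqref{eq:tree}, with positive distortion multipliers, provides one with sum $1$. Write $p_{y^k}$ for the sum of $p_y$ over the extensions of $y^k$, and define, for $m\in L^\infty(P_X)$,
\begin{align}
J(p)&\triangleq\sum_y\E[p_yc(X,y)]+\sum_jw_j\sum_{y^{k(j)}}\Psi_j(p_{y^{k(j)}}),\\
V(m)&\triangleq\inf\Big\{J(p)\colon p\text{ admissible},\ \sum_yp_y=m\Big\}.
\end{align}
Then $V$ is nonnegative and sublinear. An array with sum $1$ is a channel, so $F_{\rm si}\le V(1)$.

Fix an admissible $p$ with sum $1$. By data processing, $\sum_{y^k}\Psi_0(p_{y^k})<\infty$. For $1/2\le m\le3/2$ and bounded $u\ge0$,
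\begin{equation}
0\le\Psi_j(um)\le\Psi_0(um)\le\frac32\E\left[u\log^+\frac{3u}{\E u}\right]\le3\left(\Psi_0(u)+\E u\right). \label{eq:dom}
\end{equation}
So the array $mp$ is admissible, and $V$ is bounded on an $L^\infty$ neighborhood of $1$. By the Hahn--Banach theorem, $V$ has a subgradient $\xi\in(L^\infty)^*$ at $1$. Homogeneity gives $\xi\le V$ and $\xi(1)=V(1)$.

Let $E_n\downarrow\emptyset$ be measurable subsets of $\cX$, and let $m_n=1\pm\frac12 1_{E_n}$. Each term of $J(m_np)$ converges to the corresponding term of $J(p)$, and \eqref{eq:dom} gives summable bounds. Hence $J(m_np)\to J(p)$. As $p$ is arbitrary, $\limsup_nV(m_n)\le V(1)$. Using both signs, we obtain $\xi(1_{E_n})\to0$. Thus $\xi$ is countably additive, and $\xi(m)=\E[m\phi]$ for some $\phi\in L^1(P_X)$. We have shown that
\begin{equation}
\E[\phi]=V(1),\qquad\sum_y\E[p_y\phi]\le J(p)\quad\text{for every admissible array }p. \label{eq:phi}
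\end{equation}

\emph{Step 2: finitely many reproductions.} Choose a countably generated $\sigma$-algebra $\mathcal F_0$ for which $\phi(X)$ and all $\sd_k(X,y_k)$ are measurable, and such that $L^2(\mathcal F_0)$ is invariant under conditioning on $X$, on each $B_j$ and on each $(A_j,B_j)$. It is obtained by adjoining, countably many times, these conditional expectations of the indicators of a countable generating algebra. Let
\[
\cH_j\triangleq\left\{r\in L^2(\mathcal F_0)\colon r=r(A_j,B_j)\ge0,\ \E[r^2|B_j]\le1\right\}.
\]
With the weak topology this is a compact metrizable convex set, and it contains $1$. For bounded $u\ge0$, the map $r\mapsto\E[u\log r]$ is concave, and Fatou's lemma applied to $u(r-\log r)$ shows that it is upper semicontinuous in norm. Hence it is weakly upper semicontinuous.

Fix a finite set $\cY_0$ of strings $y$. Let $\cH$ be the product of one copy of $\cH_j$ for each $j$ and each prefix $y^{k(j)}$ occurring in $\cY_0$. For $r\in\cH$ and admissible $\mathcal F_0$-measurable arrays $p$ supported on $\cY_0$, put
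\[
\Gamma(r,p)\triangleq\sum_{y\in\cY_0}\E\Big[p_y\Big(c(X,y)-\phi(X)+2\sum_jw_j\log r_{j,y^{k(j)}}\Big)\Big].
\]
By \eqref{eq:Psi} and \eqref{eq:phi}, $\max_r\Gamma(r,p)\ge0$ for each $p$. For $0<\epsilon<1$, consider
\[
\Gamma(r,p)+2\log\frac1{1-\epsilon}\sum_jw_j\sum_y\E[p_y]
\]
on the subset $(1-\epsilon)\cH+\epsilon$ of $\cH$. There it is real-valued and linear in $p$, and its maximum over $r$ is still nonnegative. The minimax theorem gives an $r^\epsilon$ that makes it nonnegative for all $p$. A cluster point $r$ as $\epsilon\downarrow0$ satisfies $\Gamma(r,p)\ge0$ for all $p$.

Now let $p$ have a single nonzero member $p_y$, the indicator of the event that $\sum_k\sd_k(X,y_k)\le n$ and that \eqref{eq:h2} fails for $h=r^2$. The choice of $\mathcal F_0$ makes this array permissible, so the event is null. Thus \eqref{eq:h2} holds for every $y\in\cY_0$.

\emph{Step 3: all reproductions, measurably.} Give $\cY_k$ the pseudometric
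\[
\rho_k(y,y')=\E\left|e^{-\sd_k(X,y)}-e^{-\sd_k(X,y')}\right|.
\]
It is separable, and its balls are measurable by Fubini's theorem. So all its Borel sets are measurable. Write $r_{(k)}$ for a choice of $r_j\in\cH_j$ for all $j$ with $k(j)=k$. Let $C_L$ be the set of $(y^L,r_{(1)},\ldots,r_{(L)})$ that satisfy \eqref{eq:h2} with $h_j=r_j^2$.

The set $C_L$ is closed. To see this, let $(y(n),r(n))\in C_L$ converge to $(y,r)$. Along a subsequence, $c(X,y(n))\to c(X,y)$ a.s. on $\{c(X,y)<\infty\}$. By Egorov's theorem, this event is a.s. a countable union of events in $\sigma(X)$ on which $c(X,y)$ is bounded and the convergence is uniform. On any subevent in $\sigma(X)$ of one of them, integrate \eqref{eq:h2} and pass to the limit by weak upper semicontinuity. This gives \eqref{eq:h2} for $(y,r)$.

Recursively, let $C_{k-1}$ consist of those $(y^{k-1},r_{(1)},\ldots,r_{(k-1)})$ which, for every $y_k$, can be extended by some $r_{(k)}$ to a point of $C_k$. Projections along a compact factor and intersections preserve closedness, so every $C_k$ is closed. By Step~2 and Tychonoff's theorem, there are maps $y^k\mapsto r_{(k)}$, possibly nonmeasurable, that lead into $C_L$ for every $y^L$. By backward induction they lead into each $C_k$. In particular, every $y_1$ extends to a point of $C_1$.

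Suppose that measurable maps $r_{(1)},\ldots,r_{(k-1)}$ leading into $C_{k-1}$ have been chosen. For each $y^k$, the set $S(y^k)$ of values $r_{(k)}$ leading into $C_k$ is nonempty and compact. For a closed set $D$, the set $\{y^k\colon S(y^k)\cap D\ne\emptyset\}$ is the preimage of a closed set under the measurable map $y^k\mapsto(y^k,r_{(1)},\ldots,r_{(k-1)})$. Open sets are countable unions of closed sets, so the selection theorem provides a measurable $r_{(k)}$.

On $\cH_j$ the weak and norm Borel sets coincide, by separability. Approximate $y^{k(j)}\mapsto r_j$ within $2^{-n}$ in norm by countably-valued measurable maps, fix representatives of their values, and take the pointwise upper limit, set to $0$ where it is infinite. This gives a jointly measurable version of $r_j$. The functions $h_j=r_j^2$ satisfy \eqref{eq:h1} and \eqref{eq:h2} for every $y^L$. Therefore $V(1)=\E[\phi]\le F_{\rm si}\le V(1)$, which proves both claims.
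\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Index arrays by paths, and call an array admissible if $\sum_y(\Psi_0(p_y)+\E[p_yc(X,y)])<\infty$. Define $V$ as before from
\[
J(p)=\sum_y\E[p_yc(X,y)]+\int\sum_{y^t}\Psi_0(p_{y^t})\,\nu(dt),
\]
where the integrand is bounded and nondecreasing in $t$. We first show that $V(1)$ equals the left side of \eqref{eq:cont}. It is no smaller, because an array with sum $1$ defines a process.

Conversely, take an admissible process on a probability space $(\Omega,\PP)$, and let $\epsilon>0$. The level sets of $t\mapsto\lfloor I(X;Y^t)/\epsilon\rfloor$ split $T$ into consecutive relative intervals $T_1,\ldots,T_n$. Let $\mathcal G_i=\sigma(Y_t\colon t\in T_i)$. Mutual information is continuous along increasing $\sigma$-algebras, so
\[
I(X;\mathcal G_1\vee\cdots\vee\mathcal G_i)\le I(X;Y^t)+\epsilon,\qquad t\in T_i.
\]
The function $\int_{T_i}\sd_t(x,Y_t(\omega))\lambda(dt)$ agrees $P_X\times\PP$-a.e. with a function $c_i$ that is measurable on $\cX\times(\Omega,\mathcal G_i)$. For bounded $\sd$ this holds because, by Fubini's theorem, integration over $t$ preserves the corresponding closed subspace of $L^2$. The general case follows by truncation. Integrating against the density of $(X,\mathcal G_i)$ shows that $\E[c_i(X(\omega),\omega)]=\int_{T_i}\E[\sd_t(X,Y_t)]\lambda(dt)$. After discarding a null subset of $\Omega$, the two functions agree $P_X$-a.e. for every $\omega$.

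Apply the proof of Theorem~\ref{thm:side} to the $n$ alphabets $(\Omega,\mathcal G_i)$, with distortions $c_i$, unit distortion multipliers, $A_i=X$, constant $B_i$ and weights $\nu(T_i)$, omitting terms of weight zero. Outputting $\omega$ at every stage is an admissible channel. So some admissible array with sum $1$ exceeds the Lagrangian of that channel by at most $\epsilon$. Map each index $(\omega_1,\ldots,\omega_n)$ of the array to the path that equals $Y_t(\omega_i)$ for $t\in T_i$. Data processing then gives
\[
V(1)\le\int I(X;Y^t)\,\nu(dt)+\E[c(X,Y)]+\epsilon(1+\nu(T)),
\]
as required.

Next, suppose that $\phi$ satisfies (a)--(c), and let $p$ be an admissible array with sum $1$. It involves countably many paths, so for $\nu$-a.e. $t$ conditions (a) and (b) hold for all of them at once. Multiplying (c) by $p_y$, summing, and using the variational formula for $\Psi_0$ gives $\E[\phi]\le J(p)$. The interchanges are justified because $\sum_y\E[p_y\log^+g_t(X|y)]\le\sum_y\Psi_0(p_y)+2$ for $\nu$-a.e. $t$. Hence $\E[\phi]\le V(1)$.

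Finally, the bound \eqref{eq:dom} is uniform in $t$, so Step~1 gives a function $\phi$ satisfying \eqref{eq:phi}. For a finite set of paths, $T$ splits into finitely many relative intervals on each of which the relation $y^t=\tilde y^t$ is fixed. On arrays supported by these paths, $J$ is then a finite sum, with one term $\Psi_0$ for each interval and each equivalence class. Step~2, with classes in place of prefixes, gives functions $g=r^2$, piecewise constant in $t$, that satisfy (a)--(c) for these paths.

Condition (a) confines each $r=\sqrt g$ to a weakly compact subset of $L^2(P_X\times\nu)$. Condition (b) is weakly closed. So is (c), as one sees by integrating it over events on which $c(X,y)$ is bounded and using weak upper semicontinuity. Each condition involves at most two paths, so Tychonoff's theorem gives a solution for all paths simultaneously.
\end{proof}

\section{Conclusion}

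The parametric representation of successive refinement holds for any finite number of stages under measurability alone (Theorem~\ref{thm:main}). Its maximum is attained whenever a nonvertical supporting hyperplane exists, whether or not an optimal test channel does. Representations with an attained maximum also hold with side information (Theorem~\ref{thm:side}) and for infinitely many stages (Theorem~\ref{thm:cont}).

Two questions remain. We do not know whether the functions in Theorem~\ref{thm:cont} can be chosen measurably in the path. Also, the general multiple descriptions problem is not covered, because its known rate expressions contain terms such as $I(Y_1;Y_2)$ that are not convex in the test channel.

\begin{thebibliography}{99}
\bibitem{rimoldi} B. Rimoldi, ``Successive refinement of information: Characterization of the achievable rates,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~1, 1994.
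\bibitem{effros} M. Effros, ``Distortion-rate bounds for fixed- and variable-rate multiresolution source codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, 1999.
\bibitem{KT} V. Kostina and E. Tuncel, ``Successive refinement of abstract sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019; arXiv:1707.09567.
\bibitem{zou} J. Zou, L. Fan, J. Gao, and J. Wang, ``Rate-distortion theory with lower semi-continuous distortion on noncompact alphabets,'' arXiv:2601.07246, 2026.
\bibitem{csiszar} I. Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol.~9, 1974.
\bibitem{TR} E. Tuncel and K. Rose, ``Computation and analysis of the $N$-layer scalable rate-distortion function,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, 2003.
\bibitem{ZM} L. Zhou and M. Motani, ``Non-asymptotic converse bounds and refined asymptotics for two lossy source coding problems,'' arXiv:1708.05496, 2017.
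\bibitem{SBP} A. Shirazi, U. Basher, and H. Permuter, ``Channel coding and source coding with increased partial side information,'' arXiv:1304.3280, 2013.
\bibitem{LRR} M. Larsson, A. Ramdas, and J. Ruf, ``The numeraire e-variable and reverse information projection,'' \emph{Ann. Statist.}, vol.~53, 2025.
\bibitem{KS} D. Kramkov and W. Schachermayer, ``The asymptotic elasticity of utility functions and optimal investment in incomplete markets,'' \emph{Ann. Appl. Probab.}, vol.~9, no.~3, 1999.
\bibitem{KumarSason} M. A. Kumar and I. Sason, ``Projection theorems for the R\'enyi divergence on $\alpha$-convex sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~9, 2016.
\bibitem{CHV} A. Carbery, T. S. H\"anninen, and S. I. Valdimarsson, ``Multilinear duality and factorisation for Brascamp--Lieb-type inequalities,'' \emph{J. Eur. Math. Soc.}, vol.~25, 2023.
\bibitem{KV} V. Kostina and S. Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012.
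\bibitem{SM} Y. Steinberg and N. Merhav, ``On successive refinement for the Wyner--Ziv problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~8, 2004.
\bibitem{TD} C. Tian and S. Diggavi, ``On multistage successive refinement for Wyner--Ziv source coding with degraded side informations,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~8, 2007.
\bibitem{DYW} F. Dupuis, W. Yu, and F. M. J. Willems, ``Blahut--Arimoto algorithms for computing channel capacity and rate-distortion with side information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2004.
\bibitem{HB} C. Heegard and T. Berger, ``Rate distortion when side information may be absent,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, 1985.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~1, 1976.
\bibitem{kaspi} A. H. Kaspi, ``Rate-distortion function when side-information may be present at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~6, 1994.
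\bibitem{rock} R. T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{fan} K. Fan, ``Minimax theorems,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~39, 1953.
\bibitem{KRN} K. Kuratowski and C. Ryll-Nardzewski, ``A general theorem on selectors,'' \emph{Bull. Acad. Polon. Sci.}, vol.~13, 1965.
\end{thebibliography}

\end{document}
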